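# Nonlocality from Local Contextuality at Maximal Communication Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Bell inequality for Pauli measurements on $n$ Bell pairs that contains only local three-observable correlations and perfect correlations between distant observables. Each kind of correlation, taken alone, has a local model. Yet a violation by any fixed amount rules out every hidden-variable model in which the laboratories exchange fewer than $n^2/2-O(n\log n)$ bits, in any number of rounds. An entire measurement setting can be disclosed with $n^2/2+O(n)$ bits. This determines, to leading order, the communication cost of simulating stabilizer measurements on $n$ Bell pairs, exactly or approximately.

***Introduction.—*** Quantum theory admits neither local [1] nor noncontextual [2] hidden variables, and entanglement can turn the second obstruction into the first [3]. Liu *et al.* [4] observed this conversion by testing an inequality of Cabello [5] based on the Peres–Mermin square [6]. Their Alice–Bob correlations have a local model, and nonlocality appears only when Alice's sequential correlations are included. The conversion has since been generalized, optimized and tested in higher dimensions [7].

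How strong can nonlocality of this origin be? A standard measure is the communication needed to simulate it [8,9]. The measure matters in practice, since Ref. [4] had to assume that no information about the settings passed between the laboratories. One bit defeats that test: Alice announces whether she is measuring the context with product $-1$, and both parties use a value assignment that fits her context.

General measurements on $n$ Bell pairs can require exponential communication [9]. For Pauli measurements, the best bounds we know against two-way communication come from parallel magic squares and are linear in $n$ [10,11]. For these games the exact cost is asymptotically $\frac n2\log\frac32$ bits [11]. Superlinear bounds are known in related settings where information flows one way. Karanjai, Wallman and Bartlett [12] derived a memory bound of about $n(n-1)/2$ bits for exact simulation of the stabilizer subtheory, and Ref. [13] gives polynomial one-way separations for relation problems. Quadratic two-way bounds are known for subspace intersection [14], but they also hold for quantum protocols, so they do not separate classical from entangled parties.

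Here we prove a two-way bound of $n^2/2$ bits that tolerates noise and has the optimal leading constant. The work is theoretical. Logarithms are in base 2.

***Bell test.—*** Label the Hermitian $n$-qubit Pauli operators $\sigma_v$ by $v\in V=\mathbb F_2^{2n}$. The symplectic form $[u,v]$ vanishes exactly when $\sigma_u$ and $\sigma_v$ commute. In that case
$$\sigma_u\sigma_v=\kappa(u,v)\,\sigma_{u+v},\qquad \kappa(u,v)=\pm1 .$$
A *context* is an $n$-dimensional subspace of commuting labels. The number of contexts is $\prod_{k=1}^n(2^k+1)$, which lies between $2^{n(n+1)/2}$ and three times that. Each $v\ne0$ belongs to a fraction $1/(2^n+1)$ of them.

A referee chooses a uniformly random $P\neq0$, and two independent uniformly random contexts $L,L'$ containing $P$. Alice receives only $L$ and reports values $A_v=\pm1$ for $v\in L$. Bob receives only $L'$ and reports $B_v=\pm1$ for $v\in L'$. With $u\in L$ and $u'\in L'$ uniformly random, define
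$$
\begin{aligned}
\langle\chi_A\rangle&=\langle\kappa(P,u)A_PA_uA_{P+u}\rangle,\\
\langle\chi_B\rangle&=\langle\kappa(P,u')B_PB_{u'}B_{P+u'}\rangle,\\
\langle S\rangle&=\langle A_PB_P\rangle,\\
\langle\omega\rangle&=\langle\chi_A\rangle+\langle\chi_B\rangle+\langle S\rangle .
\end{aligned}
$$

In a *$C$-bit model*, the parties share a hidden variable independent of the referee's choices. They may exchange at most $C$ bits in total before answering. Answers may depend arbitrarily on the local context and the messages.

**Theorem.** *There is an absolute constant $K$ such that, for $n\ge2$ and $0<\delta\le1$, every $C$-bit model with $\langle\omega\rangle\ge2+\delta$ has*
$$C\ \ge\ \frac{n^2}{2}-Kn\log\frac n\delta. \tag{1}$$
*Equivalently, all $C$-bit models satisfy*
$$\langle\omega\rangle\le 2+n\,2^{-(n^2/2-C)/(Kn)}. \tag{2}$$
*Pauli measurements on $n$ Bell pairs give $\langle\omega\rangle=3$.*

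The lower bound is proved in the Supplemental Material. Both parties must measure sequences for such a bound to hold, since a party measuring one Pauli observable could name it with $2n$ bits.

***Test of contextuality.—*** Alice measures $n$ generators of $L$ in sequence and obtains the other values by multiplication. Bob does the same with the transposed operators. Each outcome is a stabilizer state $s$, with context $L(s)$ and values $s(v)=\langle s|\sigma_v|s\rangle$. These values vanish outside $L(s)$, and on $L(s)$ they obey
$$s(u)s(v)=\kappa(u,v)s(u+v).$$
Hence $\langle\chi_A\rangle=\langle\chi_B\rangle=1$ for any shared state.

For $n\geq2$ the Peres–Mermin square prevents a single assignment from obeying these rules in all contexts. The local correlations nevertheless need no communication, because each party can choose any state belonging to its own context.

***Test of perfect correlations.—*** On $n$ Bell pairs, $\langle\sigma_v\otimes\sigma_w^T\rangle$ equals 1 if $v=w$ and 0 otherwise. Thus $\langle S\rangle=1$. All these two-observable statistics are reproduced by sharing an independent random sign for each $v\ne0$, so they violate no Bell inequality.

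Moreover, if every $\kappa$ were replaced by $+1$, the assignment $(-1)^{[\lambda,v]}$, with $\lambda$ shared and random, would give $\langle\omega\rangle=3$ without communication. The whole cost in (1) is therefore due to the signs responsible for contextuality.

***Test of nonlocality.—*** Together, the two kinds of correlations give $\langle\omega\rangle=3$. The theorem has four consequences.

*(i) Simulation cost.* The quantum outcomes have probabilities $2^{-n}|\langle s|s'\rangle|^2$. They can be simulated exactly with $n(n+1)/2+2$ bits. Alice sends $L$, shared randomness selects $s$, and Bob samples $s'$. Conversely, a simulation with total-variation error at most $\varepsilon$ for each pair of settings has $\langle\omega\rangle\ge3-2\varepsilon$. For every fixed $0\le\varepsilon<1/2$, the two-way cost is therefore
$$\frac{n^2}{2}\pm O(n\log n). \tag{3}$$

*(ii) Noise and loss.* Suppose that the state has visibility $\nu$ against white noise and each laboratory has detection efficiency $\eta$. A party that detects nothing reports a random state of its context. Then $\langle\omega\rangle=2+\eta^2\nu$. Without any fair-sampling assumption, $(\frac12-o(1))n^2$ bits are needed whenever $\eta^2\nu\ge2^{-o(n)}$. If instead each Bell pair is independently depolarized with probability $p$, then $\langle S\rangle\ge(1-p)^n$. The cost remains quadratic for all $p$ below a positive constant.

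*(iii) Average communication.* A model with no limit on message length and with $\langle\omega\rangle\ge2+\delta$ must exchange at least $\delta n^2/2-O(n\log n)$ bits on average. This is tight, since the parties can run the exact simulation with probability $\delta$.

*(iv) Memory.* Consider a classical device that simulates the measurement of one context followed by another on a single $n$-qubit system. Alice can run it on $L$ and send its memory to Bob, who runs it on $L'$. For any fixed total-variation error below $1/2$, the device needs $n^2/2-O(n\log n)$ bits. Thus the leading term of Ref. [12] survives errors and is already forced by two contexts.

***Conclusions.—*** Local contextuality and Bell-local pair correlations can produce nonlocality for which, to leading order, no classical conversation is cheaper than disclosing an entire setting. The effect is specific to contextual measurements: in odd prime dimensions the discrete Wigner function gives a local model for the corresponding stabilizer experiment [15].

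The result is asymptotic, and we have not optimized $K$. The term $n\log(1/\delta)$ in (1) is necessary up to a constant factor, since $\frac12(n-\log\frac1\delta)^2+O(n)$ bits suffice for $\delta\ge2^{-n}$. We leave open whether that expression is the cost to leading order for exponentially small $\delta$.

## Supplemental Material

We write $f(U)=\sum_{v\in U}f(v)$, $\|h\|^2=\sum_vh(v)^2$ and $x_+=\max(x,0)$. Implied constants are absolute.

The proof has three parts. Section A reduces the problem to answers that are stabilizer states. Section B counts the states that are unusually concentrated on given sets of observables and correlated with a given sign assignment. Section C shows that successful communication forces both answers to be of this kind.

### A. Reduction to stabilizer answers

We use the Fourier analysis of the linearity test [16]. The $2^n$ states with context $L$ form an orthonormal basis of the functions on $L$, under the uniform measure. Expand Alice's answer as $A=\sum_s\hat A(s)s$. The product rule and orthonormality give
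$$2^{-n}\sum_{u\in L}\kappa(P,u)A_uA_{P+u}=\sum_s\hat A(s)^2s(P).$$
Let Alice privately sample $s$ with probability $\hat A(s)^2$. Then $\langle\chi_A\rangle=\langle s(P)A_P\rangle$. Bob samples $s'$ in the same way. Since $xy+yz+zw\le2+xw$ for signs $x,y,z,w$,
$$\langle\omega\rangle\le2+\langle s(P)s'(P)\rangle. \tag{4}$$
It suffices to prove (1) for models that output stabilizer states with $\langle s(P)s'(P)\rangle\ge\delta$.

### B. Counting stabilizer states

**Lemma.** *Let $n\ge2$ and $0\le M\le3n$. For $0\le i<n$, let $a_i$ be real and let $f_i:V\to[0,1]$ satisfy $f_i(V)\le2^{n+i}$. Let $\mathcal F$ be a set of stabilizer states such that*
$$f_i(L(s))\ge2^{i+a_i-M}\qquad\text{for all } i \text{ and all } s\in\mathcal F. \tag{5}$$
*Then*
$$\log|\mathcal F|\le\frac{n^2}{2}-\sum_ia_i+O(nM+n\log n). \tag{6}$$
*Suppose also that $g\ge0$, that $a\ge\max(0,a_0,\dots,a_{n-1})$, and that $h:V\to[-1,1]$ is nonzero at no more than $2^{n+g}$ points. If*
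$$\sum_vh(v)s(v)\ge X:=2^{g+a-M}\qquad\text{for all } s\in\mathcal F, \tag{7}$$
*then $g^2/4$ may be subtracted from the right side of (6).*

We choose generators one at a time while shrinking the sets of candidates. This idea comes from the container method of Kleitman and Winston and its use for pseudorandom graphs [17].

*Proof.* We prove the second claim and obtain the first at the end. The sum in (7) is at most $2^n$, so we may assume $g\le n+M$.

Write $h=\int_0^1\operatorname{sgn}(h)\mathbf 1_{|h|>\tau}\,d\tau$. Each $s\in\mathcal F$ satisfies (7) for one of the at most $4^n$ distinct nonzero integrands. At the cost of a factor $4^n$ in $|\mathcal F|$, we may assume that $h$ takes values in $\{0,\pm1\}$.

A *path* of length $i$ is a sequence $(u_0,\epsilon_0),\dots,(u_{i-1},\epsilon_{i-1})$ of linearly independent commuting labels with signs. Its span is denoted $W_i$. A path of length $n$ determines one stabilizer state through $s(u_j)=\epsilon_j$. A *weight* is a function $w:V\to[0,1]$ with $w(V)\le2^n$. The objects in Steps 1–3 depend only on the path so far.

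**Step 1: updating the $f_j$.** Put $f_j^{(0)}=f_j$. For $j>i$ define
$$
\rho_{ij}(u)=1+2^{-(n+j-i)}\Big|\sum_vf_j^{(i)}(v)(-1)^{[u,v]}\Big|,
\qquad
f_j^{(i+1)}=\frac{f_j^{(i)}\,\mathbf 1_{u_i^\perp}}{\rho_{ij}(u_i)} .
$$
By induction, $f_j^{(i)}(V)\le2^{n+j-i}$ and $1\le\rho_{ij}\le2$. In particular, $f_i^{(i)}$ is a weight. Set
$$c_i(u)=\prod_{j>i}\rho_{ij}(u),\qquad R_j=\prod_{i<j}\rho_{ij}(u_i)\geq 1.$$
On a full path, $\prod_ic_i(u_i)=\prod_jR_j$.

By Parseval's identity, at most $n^22^{n-(j-i)}$ labels $u$ have $\rho_{ij}(u)>1+1/n$. If the largest such index for $u$ is $j=i+J$, then $c_i(u)\le e\,2^J$. If there is none, then $c_i(u)\le e$. Every weight therefore satisfies
$$\sum_uw(u)c_i(u)\le e\,2^n+\sum_{J=1}^{n-1}e\,2^Jn^22^{n-J}\le e\,n^32^n. \tag{8}$$

**Step 2: updating $h$.** For a real function $\phi$ on $V$, let $O_\phi=\sum_v\phi(v)\sigma_v$. For $u\neq0$, let $\Pi=(I+\epsilon\sigma_u)/2$, and define $T_{u,\epsilon}\phi$ as the Pauli coefficients of $\Pi O_\phi\Pi$:
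$$(T_{u,\epsilon}\phi)(v)=\tfrac12\big[\phi(v)+\epsilon\,\kappa(u,v)\phi(v+u)\big]$$
for $[u,v]=0$, and zero otherwise. Expanding $2^{-n}\operatorname{tr}(\Pi O_\phi\Pi O_\phi)$ gives
$$\|T_{u,\epsilon}\phi\|^2=\tfrac14\big(\|\phi\|^2+2\epsilon F(u)+G(u)\big),$$
where
$$F(u)=2^{-n}\operatorname{tr}(\sigma_uO_\phi^2),\qquad G(u)=\sum_v\phi(v)^2(-1)^{[u,v]}.$$
If $\|\phi\|^2\le N$ and $\phi^2\le2^{-n}N$ everywhere, then
$$
\begin{aligned}
\sum_uF(u)^2&=2^{-n}\operatorname{tr}O_\phi^4\le2^{-n}(\operatorname{tr}O_\phi^2)^2\le2^nN^2,\\
\sum_uG(u)^2&=4^n\sum_v\phi(v)^4\le2^nN^2 .
\end{aligned}
\tag{9}
$$
The first line is where the Pauli signs are used. Outside a set of at most $18n^22^n$ labels, both $|F|$ and $|G|$ are at most $N/(3n)$. For these labels $\|T_{u,\epsilon}\phi\|^2\le(1+1/n)N/4$ for both signs.

Put $h_0=h$ and $N_i=2^{n+g-2i}(1+1/n)^i$. Given $h_i$ with $\|h_i\|^2\le N_i$, obtain $\bar h_i$ by setting to zero all values with $h_i^2>2^{-n}N_i$. Let $E_i$ be the union of three sets:

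- the points just set to zero, of which there are at most $2^n$;
- the subspace $W_i$;
- the labels $u\ne0$ with $\|T_{u,\epsilon}\bar h_i\|^2>N_{i+1}$ for some $\epsilon$.

Then $|E_i|\le20n^22^n$. If $u_i\notin E_i$, let $h_{i+1}$ be $T_{u_i,\epsilon_i}\bar h_i$, set to zero on $E_i\cup(E_i+u_i)$. Otherwise let $h_{i+1}=0$. In all cases $\|h_i\|^2\le N_i$ and $|h_i|\le1$, and the values of $h_i$ are integer multiples of $2^{-i}$.

**Step 3: the total weight of all paths.** Let $w_i$ be the sum of the following weights, of which there are at most $n+3$:
$$
f_i^{(i)},\qquad \frac{2^n}{N_i}h_i^2\,\mathbf 1_{V\setminus E_i},\qquad 2^{i-n}\mathbf 1_{W_i^\perp},\qquad \frac{\mathbf 1_{E_k}}{20n^2}\quad(0\le k\le i).
$$
Apply (8) from the last step to the first, allowing two signs at each step. This gives
$$\sum_{\text{full paths}}\ \prod_{i=0}^{n-1}w_i(u_i)c_i(u_i)\le\big(2e(n+3)n^32^n\big)^n=2^{n^2+O(n\log n)}. \tag{10}$$

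**Step 4: a random path in a given state, first stage.** Fix $s\in\mathcal F$ and write $L=L(s)$. We draw a path in $L$ with $\epsilon_i=s(u_i)$. Define
$$X_i=\sum_vh_i(v)s(v),\qquad Q_i=\sum_{v\in L}h_i(v)^2,\qquad l_i=\big(\log(X/Q_i)\big)_+ .$$
The first stage continues as long as $i<n$ and
$$|L\cap E_i|<2^{l_i}X/(8n^2). \tag{11}$$
We maintain $X_i\ge(1-\frac{i}{2n})X$, which holds for $i=0$ by (7).

Under (11), every $U\subseteq L$ with $|U|\le2|L\cap E_i|$ satisfies
$$\sum_{v\in U}|h_i(v)|\le\min\big\{|U|,\sqrt{|U|Q_i}\big\}\le\frac{X}{2n}. \tag{12}$$
Here we use the first entry of the minimum if $l_i=0$, and the second if $l_i>0$. Consequently $\sum_{L\setminus E_i}|h_i|\ge X/2$. Nonzero values of $|h_i|$ are at least $2^{-i}$, so
$$Q_i^*:=\sum_{v\in L\setminus E_i}h_i(v)^2\ge2^{-i-1}X. \tag{13}$$

Draw $u_i\in L\setminus E_i$ with probability $h_i(u_i)^2/Q_i^*$. Let $U=L\cap(E_i\cup(E_i+u_i))$. For $v\in L\setminus U$, the product rule gives
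$$h_{i+1}(v)s(v)=\tfrac12\big[h_i(v)s(v)+h_i(v+u_i)s(v+u_i)\big].$$
The set $L\setminus U$ is invariant under translation by $u_i$. Summing and using (12) gives $X_{i+1}\ge X_i-X/(2n)$, as required. Convexity gives $Q_{i+1}\le Q_i^*\le Q_i$.

Let the stage end at step $k$. Put $l=l_k$ and $2^r=2^lX/(8n^2)$. If $k<n$, then $|L\cap E_k|\ge2^r$, so $r\le n$. If $k=n$, then $X/2\le X_n\le\sqrt{2^nQ_n}$ and $X\le2^n$ again give $r\le n$.

For $i<k$ we have $Q_i^*\ge Q_k\ge2^{-l}X$. Together with (13), this yields $Q_i^*\ge2^{-\min(i,l)-1}X$. The probability of the choice made at step $i$ is thus at most
$$\frac{w_i(u_i)N_i}{2^nQ_i^*}\le2e\,2^{M}\,w_i(u_i)\,2^{-i-a-(i-l)_+}. \tag{14}$$

**Step 5: second stage.** For $k\le i<n$, draw $u_i\in L\setminus W_i$ with probability proportional to $w_i(u_i)$. Each weight $w$ listed in Step 3 satisfies $w(L\setminus W_i)\ge w(L)-2^i$. The third weight alone contributes at least $2^{i-1}$. Hence $w_i(L\setminus W_i)\ge w(L)/3$ for every listed $w$.

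Apply this to $f_i^{(i)}$, for which $f_i^{(i)}(L)=f_i(L)/R_i$, and to the weight of $E_k$. Since $a_i\le a$, we have $\max(a_i,r-i)\ge a_i+(r-a-i)_+$. By (5), the probability of the choice made at step $i$ is at most
$$60n^2\,2^M\,R_i\,w_i(u_i)\,2^{-i-a_i-(r-a-i)_+}. \tag{15}$$

**Step 6: conclusion.** The extra exponents in (14) and (15) add up to
$$
\Gamma=\sum_{i<k}(i-l)_++\sum_{k\le i<n}(r-a-i)_+\ \ge\ \tfrac12(k-1-l)_+^2+\tfrac12(r-a-k)_+^2 .
$$
The inequality follows by comparison with integrals, using $l\ge0$ and $r-a\le n$. The two arguments on the right sum to $g-M-\log(16n^2)$. On every path that can be drawn, therefore,
$$\Gamma\ge\tfrac14\big(g-M-\log(16n^2)\big)_+^2\ge\tfrac14g^2-O(nM+n\log n).$$
Multiplying (14) and (15), and using $a\ge a_i$ and $R_i\ge1$, bounds the probability of each such path by
$$2^{-n^2/2-\sum_ia_i-g^2/4+O(nM+n\log n)}\prod_iw_i(u_i)c_i(u_i).$$
For each $s\in\mathcal F$ these probabilities sum to 1, and different states have disjoint sets of full paths. Summing over $s$ and applying (10) proves the second claim.

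For the first claim, take $h=0$ and $g=0$, omit the first stage, and use only $f_i^{(i)}$ in the estimate of Step 5. ∎

### C. Proof of the theorem

Fix all randomness so that the protocol is deterministic and $\langle s(P)s'(P)\rangle\ge\delta$. Pad it to exactly $C$ bits. Let $m=\lceil K_0\log(n/\delta)\rceil$, with $K_0$ a sufficiently large constant. We may assume $C\le n^2$ and $m\le n$, since otherwise (1) holds for any $K\geq K_0+1$.

Let $\mu$ be the distribution of two independent uniformly random contexts. Brackets and probabilities without a subscript refer to the referee's distribution. For every function $\Psi$,
$$\langle\Psi(P,L,L')\rangle=\frac1Z\Big\langle\sum_{0\ne v\in L\cap L'}\Psi(v,L,L')\Big\rangle_\mu,\qquad Z=\frac{2^n-1}{2^n+1}\ge\frac13. \tag{16}$$

The inputs compatible with the first $t$ bits form a product set. Under $\mu$, the contexts are therefore independent given those bits. Let $p_t(v)$ and $q_t(v)$ be the conditional $\mu$-probabilities of $v\in L$ and $v\in L'$. A bit sent by Alice leaves $q_t$ unchanged, and a bit sent by Bob leaves $p_t$ unchanged. Define the level sets
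$$H_t^{\alpha,\beta}=\big\{v\ne0:\ \lfloor n+\log p_t(v)\rfloor=\alpha,\ \lfloor n+\log q_t(v)\rfloor=\beta\big\}.$$
Let $H_t$ be the level set containing $P$, let $(\alpha_t,\beta_t)$ be its indices, and put $\gamma_t=n-\alpha_t-\beta_t$. Then $\alpha_t,\beta_t\le n$ and $\alpha_0=\beta_0=-1$.

**Step 1: typical behavior.** Except with probability $O(n^42^{-m})$, the following hold for all $t\le t'\le C$:

- **(a)** $\alpha_t\le\alpha_{t'}+m-1$ and $\beta_t\le\beta_{t'}+m-1$. In particular, all indices lie in $[-m,n]$.
- **(b)** $|H_t|\le2^{n+\gamma_t+m}$.
- **(c)** $|L\cap H_t|\ge2^{n-\beta_t-m}$ and $|L'\cap H_t|\ge2^{n-\alpha_t-m}$.

For (a), condition in (16) first on $t'$ bits and then on $t$ bits:
$$\Big\langle\frac{p_t(P)}{p_{t'}(P)}\Big\rangle\le\frac1Z\sum_{v\ne0}\langle p_t(v)q_{t'}(v)\rangle_\mu=\frac1Z\sum_{v\ne0}\langle p_t(v)q_t(v)\rangle_\mu=1.$$
Markov's inequality at threshold $2^{m-1}$ gives the claim for $\alpha$. The argument for $\beta$ is the same.

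For (b), let $D=|L\cap L'|-1$. Its conditional $\mu$-expectation is $Y_t=\sum_{v\ne0}p_t(v)q_t(v)$, and $Y_t\ge|H_t|2^{-n-\gamma_t}$. By (16) and Jensen's inequality,
$$\langle Y_t\rangle=Z^{-1}\langle Y_t^2\rangle_\mu\le Z^{-1}\langle D^2\rangle_\mu=\langle D\rangle\le3.$$
For the last bound, condition on $P$. The quotients of $L$ and $L'$ by $P$ are independent uniform contexts on $n-1$ qubits, and their intersection has mean size at most 2. Markov's inequality now gives (b).

For (c), fix $\alpha,\beta\in[-m,n]$ and write $H=H_t^{\alpha,\beta}$. The probability that $P\in H$ and $|L\cap H|<2^{n-\beta-m}$ is
$$\frac1Z\Big\langle\mathbf 1_{|L\cap H|<2^{n-\beta-m}}\sum_{v\in L\cap H}q_t(v)\Big\rangle_\mu\le6\cdot2^{-m}.$$
Sum over the $O(n^4)$ choices of $(t,\alpha,\beta)$, and argue symmetrically for Bob.

**Step 2: correlation with sign assignments.** Fix a complete transcript, that is, all $C$ bits. Fix indices $\alpha,\beta\in[-m,n]$ and write $H=H_C^{\alpha,\beta}$. Define
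$$h(v)=2^{n-\beta-1}\,\mathbf 1_H(v)\,\langle s'(v)\mid\text{transcript}\rangle_\mu .$$
Call Alice *aligned* at $(\alpha,\beta)$ if $\sum_vh(v)s(v)\ge2^{n-\beta-m}$. Next define
$$h'(v)=2^{n-\alpha-1}\,\mathbf 1_H(v)\,\langle s(v)\,\mathbf 1_{\text{Alice aligned}}\mid\text{transcript}\rangle_\mu .$$
Call Bob aligned if $\sum_vh'(v)s'(v)\ge2^{n-\alpha-m}$. Both functions take values in $[-1,1]$, and both depend only on the transcript and the indices.

By (16) and conditional independence, the event that $P\in H$ and Alice is not aligned contributes
$$\frac{2^{\beta+1-n}}{Z}\Big\langle\mathbf 1_{\text{Alice not aligned}}\sum_vh(v)s(v)\Big\rangle_\mu\le6\cdot2^{-m}$$
to $\langle s(P)s'(P)\rangle$. The event that $P\in H$ and Alice is aligned but Bob is not obeys the same bound, using $h'$. Indices outside $[-m,n]$ have probability $O(2^{-m})$. Hence both parties are aligned at $(\alpha_C,\beta_C)$ with probability at least $\delta-O(n^22^{-m})$.

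For $K_0$ large enough, the event $\mathcal G$ that both are aligned and (a)–(c) hold has
$$\Pr(\mathcal G)\ge\delta/2. \tag{17}$$

**Step 3: the hypotheses of the lemma.** Work on $\mathcal G$, and define
$$f_{t,i}=2^{-m-(\gamma_t-i)_+}\mathbf 1_{H_t}.$$
By (b), $f_{t,i}(V)\le2^{n+i}$. By (c),
$$f_{t,i}(L)\ge2^{\,i-2m+\alpha_t-(i-\gamma_t)_+},\qquad f_{t,i}(L')\ge2^{\,i-2m+\beta_t-(i-\gamma_t)_+}.$$
For each $0\le i<n$ we choose one such function for each party. This gives (5) with $M=3m$, with exponents $a_i$ for Alice and $b_i$ for Bob.

- If $i<\gamma_C$, both parties use $f_{C,i}$. Then $a_i=\alpha_C$ and $b_i=\beta_C$, so $a_i+b_i=n-\gamma_C$.
- If $i\ge\gamma_C$, let $t$ be the first time with $\gamma_t\le i$. We have $t\ge1$ because $\gamma_0=n+2$. The sender of bit $t$ uses $f_{t,i}$ and the other party uses $f_{t-1,i}$. If Alice is the sender, then $a_i=n-i-\beta_t$ and $b_i=\beta_{t-1}=\beta_t$. The other case is symmetric. In both cases $a_i+b_i=n-i$.

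With $\gamma=(\gamma_C)_+$, it follows that
$$\sum_i(a_i+b_i)=\sum_{i=0}^{n-1}\big(n-\max(i,\gamma)\big)\ge\frac{n^2-\gamma^2}{2}. \tag{18}$$

Suppose that $\gamma>0$. Put $g=\gamma+m$ and $a=\alpha_C+m$. By (a), $a\ge0$ and $a\ge a_i$ for all $i$. By (b), the function $h$ of Step 2 is nonzero at no more than $2^{n+g}$ points. Alice's alignment gives
$$\sum_vh(v)s(v)\ge2^{\gamma+\alpha_C-m}=2^{g+a-M},$$
which is (7). The same holds for Bob, with $h'$ and $\beta_C+m$. If $\gamma=0$, we use only the first claim of the lemma.

**Step 4: counting the good inputs.** All functions and parameters in Step 3 are determined by the transcript and a *record*. The record lists the at most $2n+1$ triples $(t,\alpha_t,\beta_t)$ that were used, so there are $2^{O(n\log n)}$ records.

Fix a transcript and a record, and apply the lemma to each party. By (18), the number of output pairs $(s,s')$ occurring in $\mathcal G$ is at most
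$$2^{\,n^2-(n^2-\gamma^2)/2-2\cdot\gamma^2/4+O(nm)}=2^{\,n^2/2+O(nm)}.$$
The outputs determine the contexts. By (16), each pair of contexts has probability at most $3\cdot2^n\cdot2^{-n(n+1)}=3\cdot2^{-n^2}$. Summing over transcripts and records, and using (17),
$$\delta/2\le2^{\,C-n^2/2+O(nm)}.$$
This proves (1). ∎

### D. Average communication and small violations

For consequence (iii), use Section A to make the outputs stabilizer states. Let $C_0$ be the largest integer below $n^2/2-2Kn\log n$. We may assume $C_0\geq0$. If the protocol has not finished after $C_0$ bits, stop it and let both parties output independent random states of their contexts.

By the theorem, the truncated protocol has correlation below $1/n$. The original protocol therefore exceeds $C_0$ bits with probability at least $\delta-1/n$. Its mean length is at least $(\delta-1/n)C_0\geq\delta n^2/2-O(n\log n)$.

For the upper bound quoted in the conclusions, fix $1\le j\le n$. The number of contexts meeting $L$ in dimension exactly $j$ is
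$$\binom nj_{\!2}\,2^{(n-j)(n-j+1)/2}\ge2^{\,n(n+1)/2-j(j+1)/2},$$
where $\binom nj_2$ counts the $j$-dimensional subspaces of $L$. Let the parties share a list of $2^{j(j+1)/2+2}$ independent uniformly random stabilizer states. With probability at least $1-e^{-4/3}>1/2$, some listed state $s_0$ has $\dim(L\cap L(s_0))=j$. Alice sends its index, or an arbitrary index if there is none.

Each party privately chooses a uniformly random state of its own context that agrees with $s_0$ on their common observables. The values at $P$ agree if $P\in L(s_0)$ and are uncorrelated otherwise. Given $L$ and the list, $P$ is uniform in $L\setminus\{0\}$. Thus $j(j+1)/2+2$ bits achieve
$$\langle\omega\rangle\ge2+\frac12\cdot\frac{2^j-1}{2^n-1}\ge2+2^{\,j-n-2}.$$
Take $j=\lceil n+2-\log(1/\delta)\rceil$, or use the exact simulation if this exceeds $n$.
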